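# A Revealed-Game Approach to Counterfactual Analysis in Dynamic Games with Persistent Private Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** An announced policy changes what players expect, so behavior observed in a dynamic game cannot simply be extrapolated to it. We show that this behavior can nevertheless determine all equilibria of the post-policy game. Private information may be persistent, correlated across players and of any dimension. Its distribution, the payoffs and the discount factors are unknown, and the equilibrium need not be Markov. The researcher observes each player's private cost shifter and one scalar piece of news about its next value. The news must satisfy a completeness condition, which holds generically. Under normalization, exclusion and nonredundancy conditions, the data then determine a *revealed game* with the same equilibrium outcomes as the true game after any policy in a broad class. News of finite rank does not suffice.

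## 1. Introduction

Counterfactual analysis in a dynamic industry faces two difficulties. Firms look ahead, so a change in future policy alters their behavior today (Lucas, 1976). They also know things about their own prospects that rivals and researchers do not. When this knowledge persists, actions are signals, and a new policy changes what each action signals. Empirical work usually removes the second difficulty by assuming that private shocks are independent over time and across firms, and handles the first by specifying and solving a model.

Canen and Song (2020) ask when the specification can be skipped. For static Bayesian games, they show that extrapolating the observed relation between outcomes and states gives the equilibrium prediction, provided the policy moves only a commonly observed state and equilibrium selection is invariant. Their argument needs beliefs to be unchanged by the policy. They give an example in which it fails for a policy that affects private information, and they name dynamic games as the main open direction.

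This paper treats dynamic games and lets beliefs change. We show that the distribution of the data determines a game with the same Bayes Nash equilibrium outcomes, and the same expected payoffs, as the true game after every policy in a broad class. The policy may change the law of motion of the state, make public or private announcements, pay history-dependent transfers, or remove actions. We impose no functional form on payoffs or on the process of private signals. Since the entire set of post-policy equilibrium outcomes is identified, we need no assumption on equilibrium selection after the policy.

The identifying variation has two parts. Each player faces a monetary shifter that the researcher observes and her rivals do not. She also receives scalar news about the distribution of her next shifter. Expected utility is linear in that distribution, so the player's response to news reveals her beliefs about her own future. Rivals see neither variable, so the response is not confounded by a change in their strategies. A scalar suffices because the moments of the response are polynomials in the distribution, and a generic smooth curve of distributions determines every such polynomial.

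**Related Literature.** The standard empirical framework assumes Markov equilibrium and serially independent private shocks (Aguirregabiria and Mira, 2007; Pesendorfer and Schmidt-Dengler, 2008). Within it, Aguirregabiria and Suzuki (2014) and Kalouptsidi, Scott and Souza-Rodrigues (2017, 2021) study which counterfactuals are identified. Liu and Lin (2026) characterize the variation needed to identify payoffs when the shock distribution is known.

Kasahara and Shimotsu (2009), Hu and Shum (2013) and Berry and Compiani (2023) allow persistent states that the researcher does not see, but these are not a source of persistent asymmetric information between players. Fershtman and Pakes (2012) allow such asymmetries and address computation. Hara, Ito and Koh (2025) obtain partial identification under an unknown information structure, with serially independent latent states. To our knowledge, no earlier result gives nonparametric identification of counterfactuals in dynamic games with persistent, correlated private information. In macroeconomics, McKay and Wolf (2023) identify the effects of policy rules from news shocks in linearized models. Our result is exact in a nonlinear strategic model.

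The proof borrows several ideas. The shifter is a special regressor (Lewbel, 2000; for dynamic choice, Heckman and Navarro, 2007). Recovering values through a reference action follows Hotz and Miller (1993) and Arcidiacono and Miller (2020). Frick, Iijima and Strzalecki (2019) and Chambers and Lambert (2021) show that choices among sufficiently rich menus reveal a single agent's evolving information. Our moment argument is that of random coefficient models with limited regressor variation (Gaillac and Gautier, 2021). Our condition on news is a form of completeness of order statistics (Bell, Blackwell and Breiman, 1960), which Mattner (1996) showed to be generic in smooth parametric families. What is new is that these tools recover a whole signaling game, in a form that remains valid after strategies and beliefs change.

Section 2 explains the argument in an entry game. Section 3 gives the formal results, and Section 4 concludes. The Appendix contains all proofs.

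## 2. Overview with a Simple Model

### 2.1. A Dynamic Entry Game

Two firms decide at each date whether to be active. An inactive firm earns zero. An active firm $i$ earns

$$\tau_{it}+\alpha_i(x_{it})-\delta_i a_{jt}-c_i(1-a_{i,t-1})+\xi_t+e_{it}.\tag{2.1}$$

Here $x_{it}$ is public and $a_{jt}$ is the rival's action. Both firms see the demand shock $\xi_t$, but only firm $i$ sees $e_{it}$. The researcher sees neither, and both are persistent. The term $\tau_{it}$ is a private shifter that the researcher observes, such as a confidential subsidy. She also observes the firm's private news $m_{it}$, which determines the density $q_{m_{it}}$ of the next shifter.

Suppose a regulator announces that a restriction on entry will be lifted in eight years. Firms now have different option values, and different reasons to signal strength. The pre-policy strategies therefore need not remain an equilibrium.

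### 2.2. Overview of the Main Results

For intuition, take one firm and two dates. Let $\theta$ be what the firm knows at the first date and $u(\theta)$ its current profit. After action $a$, its profit from being active at the second date is $\tau'+e^a$, and $\tau'$ has density $q(\cdot\mid a)$. Put $W_a(\theta,\tau')=\mathbf E[(\tau'+e^a)^+\mid\theta]$. The firm enters when $\tau+r(\theta,q)>0$, where

$$r(\theta,q)=u(\theta)+\beta\int W_1(\theta,\tau')q(\tau'\mid1)\,d\tau'-\beta\int W_0(\theta,\tau')q(\tau'\mid 0)\,d\tau'.$$

We call $r$ the *reservation value*. The argument has three steps.

1. Variation in $\tau$ traces out the distribution of $r(\theta,q_m)$ for each $m$.
2. The $k$th moment of $r(\theta,q)$ is a polynomial in $q$. If the curve $m\mapsto q_m$ determines polynomials, we obtain the distribution of the whole function $r(\theta,\cdot)$.
3. This function reveals each $\beta W_a(\theta,\cdot)$ up to a constant. Its slope at $+\infty$ is $\beta$. Its second derivative gives the firm's own belief about $e^a$, as in Breeden and Litzenberger (1978).

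With an infinite horizon, the third step gives the firm's belief about its next reservation-value function, and so can be repeated. We use these functions as the types of a new game.

### 2.3. Scope

The result concerns identification. The inversions are ill-posed, and we make no claim about estimation. The unobserved part of a player's payoff must be known to her, and the public state may depend on latent signals only through actions. Completeness requires the law of the next shifter to respond to the public outcome. It can hold for a subsidy that depends on market structure, but it fails for a purely exogenous shifter. Our assumptions and those of Canen and Song are not nested, since they need no shifter.

## 3. Counterfactual Analysis Using Dynamic Games

### 3.1. A Dynamic Bayesian Game

There are $n$ players and dates $t=0,1,\dots$. Each player chooses from $A=\{0,\dots,J\}$, $J\ge1$, and actions are observed after each date. A public state takes values in a finite set $\mathbb X$. A ***public outcome*** $y=(a,x')\in\mathbb Y=A^n\times\mathbb X$ is an action profile together with the next state. A date-$t$ ***public history*** is $H=(x_0,y_0,\dots,y_{t-1})$. We write $H_k$ for its date-$k$ initial segment and $Hy$ for its extension by $y$. The state $x_0$ has law $P_0$ and $x_{t+1}$ has law $P(\cdot\mid H,a_t)$, all with full support.

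**Latent signals.** Player $i$ privately receives a signal $\varepsilon_{it}$ in a standard Borel space. The profile $\varepsilon_t$ is drawn from a kernel $K_H$, given all players' earlier signals. Write $\theta_i=(\varepsilon_{i0},\dots,\varepsilon_{it})$, with initial segments $\theta_i^k$, and $\theta=(\theta_1,\dots,\theta_n)$. Let $\mu_H$ be the law of $\theta$ obtained by composing $K_{H_0},\dots,K_{H_t}$. It holds the history fixed, without conditioning on the players having chosen it.

**Shifters and news.** Player $i$ also privately observes $s_{it}=(\tau_{it},m_{it})\in\mathbb S=\mathbf R^J\times[0,1]$. The amount $\tau_{it}(a)$ is paid for action $a\geq 1$, and $\tau_{it}(0)=0$. Fix a positive density $\nu$ on $\mathbb S$ and constants $\eta\in(0,1)$ and $B$ with $\int|\tau|\nu<B<\infty$. Let

$$\mathcal D=\Big\{\text{densities }\varphi\text{ on }\mathbb S:\ \varphi\ge\eta\nu,\ \int|\tau|\varphi\le B\Big\},\qquad \mathcal Q=\mathcal D^{\mathbb Y},$$

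with the $L^1$ norm weighted by $1+|\tau|$. The initial shifter has density $q^0\in\mathcal D$. The shifter $s_{i,t+1}$ has density $q_{m_{it}}(\cdot\mid y_t)$, where $m\mapsto q_m\in\mathcal Q$ is continuous. Given $H$ and the past, $\varepsilon_t,s_{1t},\dots,s_{nt}$ are independent.

**Payoffs and equilibrium.** Player $i$ has discount factor $\beta_i\in(0,1)$ and Borel flow payoff

$$\tau_{it}(a_i)+u_i(H,\theta_i,a_i)+d_i(H,a).$$

Her strategy may depend on $H$ and on all her signals and shifters so far. Call this game $G$. We assume that the data are generated by a Bayes Nash equilibrium $\sigma$, and call $(G,\sigma)$ a ***structure***. The researcher knows the law of $(x_t,s_t,a_t)_{t\ge0}$. The laws $P_0,P,q^0,q_m$ are conditional distributions in these data, so we treat them as known.

The equilibrium gives player $i$ two forecasts. Let $\pi_i(\cdot\mid H,\theta_i)$ be her forecast of her rivals' current actions. Let $\Lambda_i(\cdot\mid Hy,\theta_i)$ be the law of her next signal history, given the outcome $y$. The Appendix shows that neither depends on her shifters or her strategy, and fixes versions of both.

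### 3.2. Counterfactual Predictions

A ***policy*** $f$ replaces the shifters by a process $\zeta_t$ in a standard Borel space. It specifies, in a Borel way:

- the law of $(x_t,\zeta_t)$ given past states, actions and values of $\zeta$;
- the part $\zeta_{it}$ of $\zeta_t$ that player $i$ observes;
- a nonempty set of available actions for $i$, as a function of $(H,\zeta_i^t)$;
- transfers $g_i(H,a,\zeta^t)$, whose expected absolute values are bounded over dates and strategy profiles.

The policy is commonly known from date 0. The flow payoff becomes $u_i+d_i+g_i$. The kernels $K_H$, the functions $u_i,d_i$ and the discount factors are unchanged, and signals are drawn independently of $\zeta$ given $H$ and earlier signals.

An ***outcome*** is the law of $(x_t,\zeta_t,a_t)_{t\ge0}$ together with the players' expected discounted payoffs. Our target is $\mathcal E(G,f)$, the set of Bayes Nash equilibrium outcomes after the policy.

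### 3.3. Identification of Equilibrium-Based Predictions

#### 3.3.1. Assumptions

**Assumption 3.1 (Payoffs).** (i) $u_i(H,\theta_i,0)=0$, the function $d_i$ is bounded, and $d_i(H,0,a_{-i})$ is known.

(ii) There are Borel functions $b_i(H,\theta_i)\ge\max\{1,|u_i|\}$ and constants $c>0$ and $\kappa\ge1$, with $\beta_i\kappa<1$, such that $\int e^{cb_i}d\mu_{H_0}<\infty$ and, for all $H,y,\theta$,

$$\int e^{c\,b_i(Hy,\theta_i')}\,K_{Hy}(d\varepsilon\mid\theta)\le e^{c\kappa\, b_i(H,\theta_i)},\qquad\theta_i'=(\theta_i,\varepsilon_i).$$

Part (i) says that one action, such as staying out, has a known payoff. Some restriction of this kind is needed even with logit shocks (Kalouptsidi, Scott and Souza-Rodrigues, 2021). Part (ii) allows bounded payoffs and Gaussian autoregressions.

Let $\bar\pi_i(H)=\int\pi_i(\cdot\mid H,\theta_i)\,d\mu_H$ be the average forecast.

**Assumption 3.2 (Exclusion).** For each $i$, the public histories are partitioned in a known way into classes of two kinds. On a class of the first kind, $d_i$ is known. On a class of the second kind, $d_i(H,\cdot)$ and $\int u_i(H,\theta_i,\cdot)\,d\mu_H$ do not vary with $H$, and the vectors $\bar\pi_i(H)$ span $\mathbf R^{A^{n-1}}$.

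The second kind is the usual exclusion restriction: something moves the rivals without entering $i$'s payoff. The first kind covers games in which rivals matter only through past actions or known profits, because $u_i$ may depend freely on $H$.

Regard $q\in\mathcal Q$ as a function of $\omega=(y,s)$. A ***polynomial*** on $\mathcal Q$ is a map

$$F[q]=\int F(\omega_1,\dots,\omega_k)\,q(\omega_1)\cdots q(\omega_k)\,d\omega_1\cdots d\omega_k,$$

where $k\ge1$ and $F$ is Borel with $|F|\le C\prod_l(1+|\tau_l|)$. Integration over $y$ means summation. Polynomials are continuous on $\mathcal Q$.

**Assumption 3.3 (Complete News).** Every polynomial that vanishes at $q_m$ for all $m\in[0,1]$ vanishes on $\mathcal Q$.

Finally, define a player's hierarchy of payoffs and forecasts, in the manner of Mertens and Zamir (1985). Let $Z_i^0(H,\theta_i)=(u_i(H,\theta_i,\cdot),\pi_i(\cdot\mid H,\theta_i))$. Let $Z_i^{k+1}(H,\theta_i)$ consist of $Z_i^k(H,\theta_i)$ and, for each $y$, the law of $Z^k_i(Hy,\cdot)$ under $\Lambda_i(\cdot\mid Hy,\theta_i)$.

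**Assumption 3.4 (Information).** At least one of the following holds.

(i) Signals are independent across players: $K_H(\cdot\mid\theta)=\bigotimes_iK_{i,H}(\cdot\mid\theta_i)$.

(ii) Signals are nonredundant: for all $i$ and $H$, two signal histories that differ only in their last entry have different values of $Z_i^k$ for some $k$.

Condition (ii) excludes only signals that affect neither a player's payoff nor any of her forecasts. It imposes no monotonicity and no bound on dimension. The researcher need not know which condition holds.

#### 3.3.2. The Main Result

**Theorem 3.1.** *Under Assumptions 3.1–3.4, the distribution of the data determines the discount factors and a game $G^*$ such that*

$$\mathcal E(G,f)=\mathcal E(G^*,f)\quad\text{for every policy }f.$$

*In particular, any two structures that satisfy the assumptions, have the same known components and generate the same data have the same post-policy equilibrium outcomes.*

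*Among structures satisfying Assumption 3.4(i), the distribution of $(x_0,s_0,a_0)$ and the known components already determine $G^*$.*

We call $G^*$ the ***revealed game***. A player's signal in it is her reservation-value function in the pre-policy equilibrium. That function depends on the equilibrium, but in $G^*$ it serves only as a label, and players choose their strategies afresh.

Let $h$ be a bounded measurable function of the post-policy path, and suppose any one equilibrium may be selected. The theorem shows that the sharp identified set for the expectation of $h$ is its set of values across $\mathcal E(G^*,f)$. A researcher who knew the true game would obtain the same set. The theorem also makes the validity of a decomposition-based prediction checkable from pre-policy data: it is an equilibrium outcome exactly when it belongs to $\mathcal E(G^*,f)$.

### 3.4. The Role of News

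Completeness is generic, although the news is a scalar.

**Proposition 3.1.** *For each integer $\ell\ge0$, the complete families contain a dense $G_\delta$ subset of $C^\ell([0,1],\mathcal Q)$. Moreover, if $\{q^l\}_{l\ge1}$ is dense in $\mathcal Q$ and $\lambda_1,\lambda_2,\ldots\in[0,1]$ are linearly independent over the rationals, then the following family is complete:*

$$q_m=\frac{\sum_l2^{-l}e^{\lambda_lm}q^l}{\sum_l2^{-l}e^{\lambda_lm}}.\tag{3.1}$$

In (3.1), the news shifts the probabilities of countably many regimes through a multinomial logit. Finitely many regimes are not enough, even for one player with a known discount factor.

**Proposition 3.2.** *Let $n=J=|\mathbb X|=1$, and suppose $\{q_m\}$ spans a finite-dimensional space. For every $\delta\in(0,1)$, there are two structures and a policy with the following properties. The structures satisfy Assumptions 3.1, 3.2 and 3.4, share a discount factor and generate the same data. After the policy, the probability of action 1 at date 0 is $1-\delta$ in one and $0$ in the other.*

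The purpose of news is to make reservation values reveal signals. If they already do, it can be dispensed with.

**Proposition 3.3.** *Suppose that $q_m=q$ for all $m$, the discount factors are known, and Assumptions 3.1 and 3.2 hold. Suppose also that each reservation value $r_i(H,\theta_i,q)\in\mathbf R^J$, defined in (A.4), is injective in the last signal. Then the data determine a game $G^*$ with $\mathcal E(G,f)=\mathcal E(G^*,f)$ for every $f$.*

### 3.5. Examples

**Example 3.1 (Unrestricted Payoff Shocks).** Let $\varepsilon_{it}\in\mathbf R^J$ and $u_i(H,\theta_i,a)=\varepsilon_{it}(a)$ for $a\ge1$. Then $Z_i^0$ contains the signal, so Assumption 3.4(ii) holds in every equilibrium. Subject to Assumption 3.1(ii), the joint distribution of the shocks across dates and players is unrestricted.

**Example 3.2 (Common and Private Shocks).** In (2.1), let $\xi_t$ and $e_{it}$ be Gaussian first-order autoregressions with coefficients $\rho_1\ne\rho_2$ in $[-1,1]$. Innovations are independent over time and may be correlated across firms. Assumption 3.1(ii) holds with $b_i=C+|\xi_t|+|e_{it}|$ for large $C$. The hierarchy contains $\xi_t+e_{it}$ and its expected next value $\rho_1\xi_t+\rho_2e_{it}$, so Assumption 3.4(ii) holds. Assumption 3.2 holds if $\bar\pi_i$ is not constant among histories with the same $(t,x_{it},a_{i,t-1})$. With complete news, the effect of the announced reform in Section 2.1 is identified up to the choice of equilibrium.

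## 4. Conclusion

When players look ahead and hold persistent private information, a policy changes both their strategies and the meaning of their actions. We have shown that their responses to private shifters and scalar news can still determine every post-policy equilibrium outcome. The main questions left open are estimation, bounds when news has finite rank, and games with interdependent values or with signals that are both correlated and redundant.

## Appendix A. Mathematical Proofs

The letter $C$ denotes a constant that may change between uses. We use the following standard fact.

**Factorization.** *If $F$ and $g$ are Borel maps between standard Borel spaces, with the same domain, and $g$ is constant on the level sets of $F$, then $g=\psi\circ F$ for a Borel map $\psi$.*

Indeed, for a Borel set $E$, the sets $F(g^{-1}E)$ and $F(g^{-1}E^c)$ are disjoint and analytic. Lusin's separation theorem (Kechris, 1995, Theorem 14.7) separates them by a Borel set. Hence $g$ is $\sigma(F)$-measurable, and the Doob–Dynkin lemma applies.

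### A.1. Best Responses

For a date-$t$ history $H$, multiply the probabilities that $\sigma_j$ assigns to $j$'s actions in $H$ and then to $a_j$. Integrate the product over $j$'s shifters, using their densities along $H$. Call the result $\rho_j(H,a_j,\theta_j)$. Let $P(H)$ be the product of the state probabilities along $H$. Then

$$\Pr\{H,a,d\theta\}=P(H)\,\mu_H(d\theta)\prod_j\rho_j(H,a_j,\theta_j).\tag{A.1}$$

If $i$'s shifters are not integrated out, only her factor changes, and it does not involve $(\theta_{-i},a_{-i})$. Given all that $i$ knows, this pair therefore has law proportional to

$$\mu_H(d\theta_{-i}\mid\theta_i)\prod_{j\ne i}\rho_j(H,a_j,\theta_j).\tag{A.2}$$

This law depends on neither her shifters nor her strategy. Its $a_{-i}$-marginal is $\pi_i$. To obtain $\Lambda_i$, condition on the $a_{-i}$ in $y$, draw the next signals from $K_{Hy}$, and keep $i$'s history. Where a normalizing constant is zero, replace the $\rho_j$ by 1.

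Each $\Lambda_i(\cdot\mid Hy,\theta_i)$ is a mixture over $\theta_{-i}$ of marginals of $K_{Hy}$, so it satisfies the bound in Assumption 3.1(ii). By Jensen's inequality, $\int b_i\,d\Lambda_i\le\kappa b_i$. The same inequality gives $\int\exp(c\kappa^{-t}b_i)\,d\mu_H<\infty$ at date $t$.

Fix a player and drop her index, so that $\theta$ is now her own signal history and $a$ her own action. Let $\mathbb Y(a)$ be the set of outcomes in which she plays $a$. For $y=(a,a_{-i},x')$, put $p(y\mid H,\theta)=\pi(a_{-i}\mid H,\theta)P(x'\mid H,a,a_{-i})$. Her expected flow payoff, net of the shifter, is

$$\bar u(H,\theta,a)=u(H,\theta,a)+\sum_{a_{-i}}\pi(a_{-i}\mid H,\theta)\,d(H,a,a_{-i}).$$

For $q\in\mathcal Q$, consider the Bellman system

$$\begin{aligned}
Q(H,\theta,q,a)&=\bar u(H,\theta,a)+\beta\sum_{y\in\mathbb Y(a)}p(y\mid H,\theta)\int W(Hy,\theta,s)\,q(s\mid y)\,ds,\\
W(Hy,\theta,s)&=\int V(Hy,\theta',s)\,\Lambda(d\theta'\mid Hy,\theta),\\
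V(H,\theta,(\tau,m))&=\max_a\{\tau(a)+Q(H,\theta,q_m,a)\}.
\end{aligned}\tag{A.3}$$

The ***reservation value*** is the vector $r(H,\theta,q)\in\mathbf R^J$ with coordinates

$$r_a(H,\theta,q)=Q(H,\theta,q,a)-Q(H,\theta,q,0).\tag{A.4}$$

We set $r_0=0$.

**Lemma A.1.** *(i) System (A.3) has a unique solution with $|Q|\le Cb$. The function $W$ is continuous in $s$, and $|W(Hy,\theta,s)-\max_a\tau(a)|\le Cb(H,\theta)$.*

*(ii) In equilibrium, the player almost surely chooses the unique maximizer of $\tau(a)+r_a(H,\theta,q_m)$.*

*(iii) Versions can be chosen so that all $\rho_j$, and hence $\pi$ and $p$, are everywhere positive.*

**Proof:** (i) The map taking $Q$ to the right side of the first line is a contraction of modulus $\beta\kappa$ in the norm $\sup|Q|/b$. The bound on $W$ follows from $\int b\,d\Lambda\le\kappa b$. The first line then shows that $Q$ is continuous in $q$. Continuity of $q_m$ and dominated convergence give continuity of $W$.

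(ii) Under any strategy, $\beta^t\mathbf E|V_t|\le\beta^t(B+C\kappa^t)\to0$. By telescoping, the strategy's payoff is

$$\mathbf EV_0-\mathbf E\sum_t\beta^t\big[V_t-\tau_t(a_t)-Q_t(a_t)\big].$$

Every bracket is nonnegative, and choosing a maximizer makes them all zero. A best response therefore chooses a maximizer almost surely. Ties have probability zero because $\tau$ has a conditional density.

(iii) By (ii), play has the same law as when everyone follows the maximizing rule. Under that rule each $\rho_j$ is positive, because the shifter densities are positive. By (A.1), the original $\rho_j$ are positive $\mu_H$-almost everywhere. Redefine them as 1 where they vanish. This gives another version of (A.2), to which (i) and (ii) apply. ∎

We use these versions throughout.

### A.2. Revealed Types and Their Distribution

For $\varphi\in\mathcal D$, define

$$D_y(H,\theta,\varphi)=\beta\,p(y\mid H,\theta)\int W(Hy,\theta,s)\,(\varphi-\nu)(s)\,ds.$$

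Let $e_y\in\mathbf R^J$ be the $a$th unit vector if $y\in\mathbb Y(a)$ with $a\ge1$, and $-(1,\dots,1)$ if $y\in\mathbb Y(0)$. Write $\nu$ also for the element of $\mathcal Q$ with all components $\nu$. Then

$$r(H,\theta,q)=r(H,\theta,\nu)+\sum_ye_y\,D_y\big(H,\theta,q(\cdot\mid y)\big).\tag{A.5}$$

Fix a dense sequence $(\varphi_k)$ in $\mathcal D$. The ***revealed type*** is

$$T(H,\theta)=\Big(r(H,\theta,\nu),\ \big(D_y(H,\theta,\varphi_k)\big)_{y,k}\Big)\in\mathbf R^{\infty}.$$

By continuity, $T$ determines each $D_y$ on $\mathcal D$, and so determines $r$ on $\mathcal Q$. Each coordinate of $T$ is bounded by $Cb$.

**Lemma A.2.** *Take finitely many jointly distributed signal histories, indexed by $l=1,\dots,L$, each belonging to some player at some public history. Suppose each corresponding $b$ has a finite exponential moment of some order. Let $r^l$ and $T^l$ be their reservation values and revealed types. Under Assumption 3.3, the laws of $(r^l(q_{m_l}))_{l\le L}$, for $(m_1,\dots,m_L)\in[0,1]^L$, determine the law of $(T^l)_{l\le L}$.*

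**Proof:** For vectors $\lambda_l\in\mathbf R^J$ and an integer $N\ge1$, put

$$M(q_1,\dots,q_L)=\mathbf E\Big(\sum_l\lambda_l\cdot r^l(q_l)\Big)^N.$$

Fix all arguments but one, say $q$. Since $\int q=|\mathbb Y|$, constants can be written as integrals against $q$. The sum inside the power therefore has the form $\int\phi(\omega)q(\omega)\,d\omega$, where $\phi$ is random and $|\phi|\le Y(1+|\tau|)$ for a variable $Y$ with all moments finite. By Fubini's theorem, $M$ is a polynomial in $q$, with kernel $\mathbf E[\phi(\omega_1)\cdots\phi(\omega_N)]$.

Two functions $M$ of this kind that agree on $\{q_m\}^L$ agree on $\mathcal Q^L$, by Assumption 3.3 applied to one argument at a time. Hence $M$ is determined on $\mathcal Q^L$.

Now fix $K$, and take $\lambda_l\in(0,\infty)^J$ and

$$q_l(\cdot\mid y)=\nu+\sum_{k\le K}\alpha_{lyk}(\varphi_k-\nu),\qquad\alpha_{lyk}>0,\quad\sum_k\alpha_{lyk}<1.$$

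By (A.5),

$$\sum_l\lambda_l\cdot r^l(q_l)=\sum_l\lambda_l\cdot r^l(\nu)+\sum_{l,y,k}(\lambda_l\cdot e_y)\,\alpha_{lyk}\,D^l_y(\varphi_k).$$

This is a linear form in the coordinates of $(T^l)$ with $k\le K$. Since $\lambda_l\cdot e_y\ne0$, its coefficient vector ranges over a nonempty open set. Its $N$th moment is an ordinary polynomial in that vector, so every joint moment of order $N$ of these coordinates is determined. The coordinates have an exponential moment, so their moments determine their law. Since $K$ is arbitrary, the result follows. ∎

Write $T_i^t=(T_i(H_k,\theta_i^k))_{k\le t}$ and $T^t=(T_1^t,\dots,T_n^t)$. Let $\gamma_H$ be the law of $T^t$ under $\mu_H$.

**Lemma A.3.** *Under Assumptions 3.1 and 3.3, the data up to date $t$ determine $\gamma_H$ for every date-$t$ history $H$.*

**Proof:** Fix $H$ and $a_t$. By Lemma A.1(ii), the density of the data at $(H,a_t,s^t)$ is a known positive factor, made of $P(H)$ and the shifter densities, times

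$$\mu_H\big\{a_{ik}\text{ maximizes }\tau_{ik}(a)+r_{i,a}(H_k,\theta_i^k,q_{m_{ik}})\text{ for all }i\text{ and }k\le t\big\}.$$

This probability is therefore determined for almost every $s^t$.

For $a\in A$, define $L_ar=(r_{a'}-r_a)_{a'\ne a}$, with $r_0=0$. This is a linear bijection of $\mathbf R^J$, and $a$ is a maximizer exactly when $L_ar\le-L_a\tau$. As a function of the $\tau_{ik}$, the displayed probability thus gives the joint distribution function of the vectors $L_{a_{ik}}r_i(H_k,\theta_i^k,q_{m_{ik}})$ almost everywhere, and hence everywhere by right-continuity.

The joint law of the reservation values is therefore determined for almost every $(m_{ik})$. Continuity in $m$ extends this to every $(m_{ik})$. Apply Lemma A.2. ∎

### A.3. What a Revealed Type Determines

Take two structures with the same known components, both satisfying Assumptions 3.1 and 3.3. Fix a player. At each $H$, form the disjoint union of her two spaces of signal histories. Call a Borel map on this union ***revealed*** if it is constant on the level sets of $T(H,\cdot)$. By factorization, a revealed map is a Borel function of $T$, and the function is the same for both structures.

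**Lemma A.4.** *At every $H$, the following are revealed:*

*(i) $\beta$ and $\pi(\cdot\mid H,\theta)$;*

*(ii) for each $y$, the law of $T(Hy,\cdot)$ under $\Lambda(\cdot\mid Hy,\theta)$;*

*(iii) $\bar u(H,\theta,\cdot)$.*

**Proof:** *Step 1: discount factors and forecasts.* If $\psi$ is a bounded density on $\mathbb S$ with compact support, then $(1-\epsilon)\nu+\epsilon\psi\in\mathcal D$ for small $\epsilon>0$. Thus $T$ determines $\beta p(y\mid H,\theta)\int W(Hy,\theta,s)(\psi-\nu)(s)\,ds$ for every such $\psi$. Since $W$ is continuous, $T$ determines the function

$$s\mapsto\beta\,p(y\mid H,\theta)\,W(Hy,\theta,s)$$

up to an additive constant. Put $\tau=(z,0,\dots,0)$, divide by $z$, and let $z\to\infty$. By Lemma A.1(i), the limit is $\beta p(y\mid H,\theta)$. Summing over $y\in\mathbb Y(0)$ gives $\beta$. Hence $p$ and $\pi$ are revealed. Since $\beta p>0$, the type also determines $W(Hy,\theta,\cdot)$ up to a constant.

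*Step 2: beliefs about the next type.* Write $V=N+S$, where

$$N(H,\theta,q)=Q(H,\theta,q,0),\qquad S(H,\theta,s)=\max_a\{\tau(a)+r_a(H,\theta,q_m)\},$$

and $N$ is evaluated at $q_m$. Only $S$ depends on $\tau$. By dominated convergence, the left derivative of $z\mapsto W(Hy,\theta,(\tau+z\mathbf 1,m))$ at zero equals

$$1-\Lambda\big\{\theta':r_a(Hy,\theta',q_m)\le-\tau(a)\text{ for all }a\ge1\ \big|\ Hy,\theta\big\}.$$

So $T(H,\theta)$ determines the law of $r(Hy,\cdot,q_m)$ for every $m$. Lemma A.2 with $L=1$ gives (ii).

Part (ii) and factorization have the following consequence: the integral against $\Lambda(\cdot\mid Hy,\theta)$ of an integrable function revealed at $Hy$ is revealed at $H$.

*Step 3: levels.* By (A.3),

$$N(H,\theta,q)=\bar u(H,\theta,0)+\beta\sum_{y\in\mathbb Y(0)}p(y\mid H,\theta)\iint\big[S(Hy,\theta',s)+N(Hy,\theta',q_m)\big]\Lambda(d\theta'\mid Hy,\theta)\,q(s\mid y)\,ds.$$

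The first term is revealed by (i) and Assumption 3.1(i). The function $S$ is revealed for each $s$. Iterate this equation, starting from $N=0$. By Step 2, each iterate is revealed for each $q$. In each structure the iteration is a contraction of modulus $\beta\kappa$, so the iterates converge pointwise to $N$.

Hence $N$ is revealed. So are $Q=N+r$ and $V=N+S$, and by Step 2 so is $W$. The first line of (A.3) now gives (iii). ∎

### A.4. Proof of Theorem 3.1

We restore player indices.

*Step 1: the revealed game.* Let two structures generate the same data. By Lemma A.3, they have the same laws $\gamma_H$. By Lemma A.4, $\beta_i$, $\pi_i$ and $\bar u_i$ are the same Borel functions of $T_i$ in both. Thus the discount factors agree, as do $\bar\pi_i(H)$ and $\int\bar u_i\,d\mu_H$.

On a class of the first kind in Assumption 3.2, put $d_i^+=d_i$. On a class of the second kind, put $d_i^+(H,a)=d_i(H,a)+\int u_i(H,\theta_i,a_i)\,d\mu_H$. In the second case $d_i^+$ is constant across the class, and

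$$\int\bar u_i(H,\theta_i,a_i)\,d\mu_H=\sum_{a_{-i}}\bar\pi_i(H)(a_{-i})\,d_i^+(H,a_i,a_{-i}).$$

The spanning condition determines $d_i^+$. In both cases,

$$u_i(H,\theta_i,a_i)+d_i(H,a)=\bar u_i(H,\theta_i,a_i)+d_i^+(H,a)-\sum_{a'_{-i}}\pi_i(a'_{-i}\mid H,\theta_i)\,d_i^+(H,a_i,a'_{-i}).\tag{A.6}$$

The right side is a Borel function $v_i(H,T_i,a)$ common to the two structures.

The date-$t$ marginal of $\gamma_{Hy}$ is $\gamma_H$, so disintegration gives kernels that generate these laws. Let $G^*$ have these kernels for its signals, payoffs $v_i$ in place of $u_i+d_i$, and discount factors $\beta_i$. The data determine $G^*$ up to null sets.

Under Assumption 3.4(i), $\Lambda_i=K_{i,Hy}$. By Lemma A.4(ii), the revealed types along a history are then independent Markov chains, with transition kernels common to the two structures. Hence $\gamma_{H_0}$ determines every $\gamma_H$. Only date-0 data are needed for $\gamma_{H_0}$, which proves the last claim of the theorem.

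*Step 2: the remaining information is private noise.* For bounded Borel functions $\phi_i$ of date-$t$ signal histories, we claim that, almost surely,

$$\mathbf E_{\mu_H}\Big[\prod_i\phi_i(\theta_i)\,\Big|\,T^t\Big]=\prod_i\mathbf E_{\mu_H}[\phi_i\mid T_i^t],\qquad
\mathbf E_{\mu_{Hy}}[\phi_i\mid T_i^{t+1}]=\mathbf E_{\mu_H}[\phi_i\mid T_i^t].\tag{A.7}$$

Under Assumption 3.4(i), the first identity follows from independence. The second holds because, by Lemma A.4(ii), the law of the next revealed type given $\theta_i$ depends only on the current revealed type.

Under Assumption 3.4(ii), work within one structure. Lemma A.4(i) and (iii) show that $Z_i^0$ is a function of $T_i$. By Lemma A.4(ii), factorization and induction, so is every $Z_i^k$. Two distinct signal histories therefore have different revealed types at the first date at which they differ. Thus $\theta_i\mapsto T_i^t$ is injective, and $\theta_i$ is a Borel function of $T_i^t$. Both identities follow.

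*Step 3: equivalence after the policy.* Fix $f$ and a strategy $\hat\sigma_i$ in the post-policy version of $G$. Let $w_i(H,a_i,\zeta_i^t,\theta_i)$ be the product of the probabilities it assigns to $i$'s actions in $H$ and then to $a_i$. Let $\bar w_i$ be the integral of $w_i$ against a regular conditional law of $\theta_i$ given $T_i^t$ under $\mu_H$.

If $a_i$ is $i$'s action in $y$, then $\sum_{a_i'}w_i(Hy,a_i',\cdot)=w_i(H,a_i,\cdot)$. By the second identity in (A.7), the same relation holds almost surely for $\bar w_i$, at each value of $\zeta_i$. Define a strategy in $G^*$ by

$$\bar\sigma_i(a_i\mid H,\zeta_i^t,T_i^t)=\frac{\bar w_i(H,a_i,\zeta_i^t,T_i^t)}{\sum_{a_i'}\bar w_i(H,a_i',\zeta_i^t,T_i^t)},$$

choosing the smallest available action when the denominator is zero. By induction on the date, its products of action probabilities equal $\bar w_i$ almost surely.

Let $P_f(H,d\zeta^t)$ be the product of the policy's kernels along $H$. Under a profile $\hat\sigma$, the law of $(H,a,\zeta^t,\theta)$ is $P_f(H,d\zeta^t)\,\mu_H(d\theta)\prod_iw_i$. By the first identity in (A.7), the law of $(H,a,\zeta^t,T^t)$ is

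$$P_f(H,d\zeta^t)\,\gamma_H(dT^t)\prod_i\bar w_i.$$

This is also its law under $\bar\sigma$ in $G^*$. By (A.6), flow payoffs are the same functions of these variables in the two games. So $\hat\sigma$ and $\bar\sigma$ have the same outcome.

The map $\hat\sigma_i\mapsto\bar\sigma_i$ acts on each player separately. Every strategy in $G^*$ is also a strategy in $G$, by composition with $T_i^t$, and averaging leaves its weights unchanged. Hence a deviation from $\hat\sigma$ in $G$ has a counterpart from $\bar\sigma$ in $G^*$ with the same payoff, and conversely. It follows that $\hat\sigma$ is an equilibrium if and only if $\bar\sigma$ is, and that every equilibrium outcome of $G^*$ arises in this way. Therefore $\mathcal E(G,f)=\mathcal E(G^*,f)$. ∎

### A.5. Proofs of the Propositions

**Proof of Proposition 3.1:** The set $\mathcal Q$ is closed, convex and separable, so $C^\ell([0,1],\mathcal Q)$ is a complete metric space. Let $\{q^l\}$ be dense in $\mathcal Q$. For positive integers $k,l,j$, let $U_{klj}$ be the set of families for which $(q^l)^{\otimes k}$ is at distance less than $1/j$ from the span of $\{q_m^{\otimes k}\}$. Distance is measured in $L^1$ with weight $\prod(1+|\tau|)$.

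Each $U_{klj}$ is open. For a family in all of them, a polynomial vanishing on $\{q_m\}$ vanishes at every $q^l$, and hence on $\mathcal Q$. By Baire's theorem, it remains to show that each $U_{klj}$ is dense.

Any family is the $C^\ell$ limit of its Bernstein polynomials $\sum_{h=0}^NB_h(m)p_h$, where $B_h(m)=\binom Nh m^h(1-m)^{N-h}$ and $p_h=q_{h/N}$. Add $p_{N+1}=q^l$ and $B_{N+1}=0$. Choose rationally independent numbers $\lambda_h$, and put

$$w_h(m)=B_h(m)+\epsilon e^{\lambda_hm},\qquad\tilde q_m=\frac{\sum_hw_h(m)p_h}{\sum_hw_h(m)}\in\mathcal Q.$$

As $\epsilon\downarrow0$, the family $\tilde q$ converges in $C^\ell$ to the Bernstein polynomial.

Exponentials with distinct rates are linearly independent over the polynomials in $m$, and distinct multi-indices $\alpha$ give distinct rates $\alpha\cdot\lambda$. In a combination $\sum_{|\alpha|=k}c_\alpha w(m)^\alpha$, the coefficient of $e^{(\alpha\cdot\lambda)m}$ for $|\alpha|=k$ is $c_\alpha\epsilon^k$. The monomials $w^\alpha$ with $|\alpha|=k$ are therefore linearly independent functions of $m$. It follows that the coefficient of each $w^\alpha$ in $(\sum_hw_hp_h)^{\otimes k}$ lies in the span of $\{\tilde q_m^{\otimes k}\}$. One of these coefficients is $(q^l)^{\otimes k}$, so $\tilde q\in U_{klj}$.

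For (3.1), let a polynomial $F$ of degree $k$ vanish on the family. Then, for $m\in[0,1]$,

$$\sum_{l_1,\dots,l_k}2^{-(l_1+\dots+l_k)}e^{(\lambda_{l_1}+\dots+\lambda_{l_k})m}\int F\,q^{l_1}\otimes\dots\otimes q^{l_k}=0.$$

The integrals are uniformly bounded. The left side is thus the Laplace transform of a finite signed measure on $[0,k]$, and that measure must be zero. By rational independence, its mass at $k\lambda_l$ is $2^{-kl}F[q^l]$. Hence $F$ vanishes on a dense subset of $\mathcal Q$, and so on $\mathcal Q$. ∎

**Proof of Proposition 3.2:** Fix $\beta$ and let $d=0$. Let $H^1$ be the date-1 history following action 1. Let $u$ be zero except for action 1 at $H^1$, where it equals the date-1 signal $e\in\mathbf R$. The value $V(H^1,e,s)$ does not depend on the distribution of signals.

The functions $e\mapsto\int V(H^1,e,s)\,q_m(s\mid1)\,ds$, for $m\in[0,1]$, span a finite-dimensional space. Some nonzero finitely supported signed measure therefore annihilates all of them and the constants. Its normalized positive and negative parts are distinct laws $F_+$ and $F_-$. Choose $c_1$ so that the numbers $I_\pm=\int(e+c_1)^+dF_\pm$ differ, and label the laws so that $I_+>I_-$.

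In the first game, the player learns at date 0 whether $e$ will be drawn from $F_+$ or $F_-$. These cases have probabilities $1-\delta$ and $\delta$. In the second game she learns nothing, and $e$ has law $(1-\delta)F_++\delta F_-$.

By construction, the date-0 reservation value at each $q_m$ is the same for both signals and in both games. Later reservation values depend on signals only through $e$, which has the same law in both games. The data therefore coincide.

Let the policy remove the shifters, pay $c_1$ for action 1 at $H^1$, and pay $c_0$ for action 1 at date 0, where

$$c_0+\beta I_+>0>c_0+\beta\big[(1-\delta)I_++\delta I_-\big].$$

In the first game, the player chooses action 1 at date 0 exactly when she learns $F_+$. In the second she never does. ∎

**Proof of Proposition 3.3:** Use $T_i=r_i(H,\theta_i,q)$ as the revealed type. The proof of Lemma A.3, before its last sentence, determines the laws $\gamma_H$ without completeness. By injectivity, $\theta_i$ is a Borel function of $T_i^t$. We may therefore take $T_i^t$ as the signal history, and (A.7) holds.

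By Lemma A.1(ii), equilibrium strategies are known functions of $T_i$ and $\tau_i$. The equilibrium law of histories, actions and types is thus determined. By (A.1) and Lemma A.1(iii), the law of types at each $H$ has the same null sets as $\gamma_H$. Hence $\pi_i$ and $\Lambda_i$ are determined almost surely. Moreover, for almost every type history, $\Lambda_i$ gives probability zero to any fixed null set of next type histories.

Since $\beta_i$ is known, the iteration in Step 3 of Lemma A.4 determines $N$, $W$ and $\bar u_i$ almost surely, as functions of $T_i^t$. The construction of $G^*$ and the equivalence argument in Section A.4 now apply, with $v_i$ a function of $T_i^t$. ∎
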